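\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\as}{\quad\text{a.s.}}
\newcommand{\law}{\overset{\mathcal L}{\longrightarrow}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Self-excitation in adaptive tracking]{Self-excitation in ARX adaptive
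tracking: least squares without controllability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that least squares adaptive tracking of a causal multidimensional ARX
model requires no controllability, coprimeness or excitation assumption. For
every bounded deterministic reference, the prediction errors supply information
of order $\log n$ in all the directions that the optimal closed loop leaves
unexcited. We deduce strong consistency with the optimal rate, an exact logarithm
law for the tracking cost and a central limit theorem. In regulation, we obtain
explicit central limit theorems and laws of iterated logarithm on the two scales
$n$ and $\log n$. The results also hold for the unmodified regulator with unknown
high frequency gain, provided that it is well defined and, in dimension at least
two, that the noise has a bounded conditional density.
\end{abstract}

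\maketitle

\section{Introduction}

Let $X_n$, $U_n$ and $\veps_n$ in $\dR^d$ be the output, the input and the noise
of the $\mathrm{ARX}_d(p,q)$ system
\begin{equation}\label{ARX}
A(R)X_{n+1}=B(R)U_n+\veps_{n+1},\qquad n\geq 0.
\end{equation}
Here $R$ is the backward shift, $p\geq1$, $q\geq0$, the initial values are fixed, and
\[
A(z)=I_d-A_1z-\cdots-A_pz^p,\qquad B(z)=B_0+B_1z+\cdots+B_qz^q .
\]
We treat two situations at once. Either the high frequency gain $B_0$ is known
and equal to $I_d$, and we put $\iota=1$, or it is unknown, and we put $\iota=0$.
With $\delta=d(p+q+1-\iota)$, the unknown parameter and the regression vector
$\Phi_n\in\dR^\delta$ are
\[
\theta^t=(A_1,\ldots,A_p,B_\iota,\ldots,B_q),\qquad
\Phi_n^t=(X_n^t,\ldots,X_{n-p+1}^t,U_{n-\iota}^t,\ldots,U_{n-q}^t),
\]
so that
\begin{equation}\label{MOD}
X_{n+1}=\theta^t\Phi_n+\iota U_n+\veps_{n+1}.
\end{equation}
The noise is a martingale difference sequence for a filtration $(\cF_n)$. We
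always suppose that, for a deterministic positive definite matrix $\Gamma$ and
some $\alpha>2$,
\begin{equation}\label{NOISE}
\dE[\veps_{n+1}\veps_{n+1}^t|\cF_n]=\Gamma,\qquad
\sup_n\dE[\|\veps_{n+1}\|^\alpha|\cF_n]<\infty\as
\end{equation}

The regulator of \AA str\"om and Wittenmark \cite{AW} estimates $\theta$ by least
squares (LS) and acts as if the estimate were exact. Its behavior is governed by
the matrix
\[
S_n=I_\delta+\sum_{k=0}^n\Phi_k\Phi_k^t .
\]
Guo and Chen \cite{GC} proved its stability and optimality when the gain is known,
or when its estimate is suitably modified. Sharper results have relied on some
form of identifiability. For a known gain, Guo \cite{G94}, \cite{G95} obtained
consistency and a logarithm law for the cost in the scalar case, when $A-1$ and
$B$ are coprime and one of them has full degree. Bercu \cite{B98} proved a central
limit theorem (CLT) and a law of iterated logarithm (LIL) for $q=0$. Bercu and
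Vazquez \cite{BV} extended these results to all $d,p,q$ under a strong
controllability condition, which makes the limit $\Lambda$ of $S_n/n$ invertible,
and they asked for a similar analysis with an unknown gain. In \cite{BVPE}, they
removed the condition by adding a persistent excitation, which destroys the
optimality of the tracking.

For an unknown gain and the unmodified regulator, Kumar \cite{K} proved optimality
for Gaussian noise and almost every parameter. Recently, Liu \cite{Liu} settled
the scalar case under the above coprimeness and degree conditions. In that case
exactly one direction, that of $\theta$, is not excited by the noise. Liu
discovered that it receives information of order at least $\log n$, and derived
consistency, sharp rates, a logarithm law and a CLT for every bounded reference.

Our purpose is to prove that this phenomenon is general. It takes place in any
dimension, for every causal model, and in all the directions of the kernel of
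$\Lambda$. The reason is that the prediction error, of size $n^{-1/2}$, is fed back
into the system and acts as a probing signal of total energy $\log n$. In
regulation, this leads to the two-scale equivalence
\[
S_n\simeq n\Lambda+(\log n)\Delta,
\]
where $\Delta$ is explicit and $\Lambda+\Delta$ is always invertible. Thus the LS
estimator is consistent even when the orders are overestimated, and the constant
$\delta$ in the logarithm law of \cite{BV} becomes the rank of $\Lambda$.

Section 2 introduces the matrix $\Delta$. Section 3 describes the estimator and
the control. The main results are stated in Section 4 and worked out on examples
in Section 5. Section 6 concludes, and the Appendices contain the proofs.

\section{Self-excitation}

Our only assumption on the model is the causality of $B$:
\begin{equation*}
\det B(z)\neq0\quad\text{for all } |z|\leq1. \tag{$\mathrm A_1$}
\end{equation*}
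Put $\nu_n=X_{n+1}-\veps_{n+1}$. If $\iota=1$, we have $X_n=\nu_{n-1}+\veps_n$ and
$U_{n-1}=\nu_{n-1}-\theta^t\Phi_{n-1}$. If $\iota=0$, we have
$X_n=\theta^t\Phi_{n-1}+\veps_n$, and $U_n$ is found by solving
$\theta^t\Phi_n=\nu_n$. The other blocks of $\Phi_n$ are blocks of $\Phi_{n-1}$.
In both cases, these relations define matrices $F,G,J$ such that
\begin{equation}\label{STATE}
\Phi_n=F\Phi_{n-1}+G\veps_n+J\nu_{n-\iota},\qquad n\geq1 .
\end{equation}
The matrix $G$ has rank $d$. When $\veps$ and $\nu$ vanish, we eventually have
$X_n=0$ and $B(R)U_n=0$, so the spectral radius of $F$ is less than one by
$(\mathrm A_1)$. Moreover, a suitable choice of $(\veps_n,\nu_{n-\iota})$ gives any
value to $(X_n,U_{n-\iota})$. Hence the pair $(F,[G\ J])$ is always controllable.

The stationary covariance of $\Phi_n$ under the optimal regulation $\nu=0$ is
\[
\Lambda=\sum_{k=0}^\infty F^kG\Gamma G^t(F^k)^t .
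\]
For a known gain, this is the limiting matrix of \cite{BV}. Let $r\geq d$ be its
rank, $\Lambda^+$ its pseudo-inverse and $\Pi$ the orthogonal projection on its
kernel. The range of $\Lambda$ is spanned by the columns of the matrices $F^kG$,
so it is invariant under $F$. Let $\tau_k=\tr(\Lambda^+F^{|k|}\Lambda)$ be the
trace of $F^{|k|}$ on this range. In particular, $\tau_0=r$.

\begin{defi}
The self-excitation matrix of the model is
\begin{equation}\label{DELTA}
\Delta=\sum_{i,j=0}^\infty\tau_{i-j}\,\Pi F^iJ\Gamma J^t(F^j)^t\,\Pi .
\end{equation}
\end{defi}

The next lemma takes the place of strong controllability.

\begin{lem}\label{KEY}
Under $(\mathrm A_1)$, the matrix $\Lambda+\Delta$ is positive definite, with
inverse $\Lambda^++\Delta^+$. If the gain is known, $\Lambda$ itself is invertible
if and only if
\begin{equation}\label{RANK}
\rank[A_p\ \ B_q]=d\quad\text{and}\quad
\rank[I_d-A(z)\ \ B(z)]=d\ \text{ for all } z\in\mathbb C .
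\end{equation}
\end{lem}

\begin{proof}
See Appendix A.
\end{proof}

\section{Estimation and adaptive control}

Starting from any fixed $\wh\theta_0$, the LS estimator is updated by
\begin{equation}\label{LS}
\wh\theta_{n+1}=\wh\theta_n+S_n^{-1}\Phi_n
\bigl(X_{n+1}-\iota U_n-\wh\theta_n^{\,t}\Phi_n\bigr)^t .
\end{equation}
In order to track a reference $(x_n)$, the input $U_n$ is chosen as the solution of
\begin{equation}\label{CONTROL}
\wh\theta_n^{\,t}\Phi_n+\iota U_n=x_{n+1}.
\end{equation}
No probing, projection or clipping is used. With the prediction error
$\pi_n=(\theta-\wh\theta_n)^t\Phi_n$, the closed loop reads
\begin{equation}\label{LOOP}
X_{n+1}-x_{n+1}=\pi_n+\veps_{n+1},\qquad \nu_n=x_{n+1}+\pi_n .
\end{equation}

When the gain is unknown, solving (\ref{CONTROL}) requires the inversion of the
estimate $\beta_n$ of $B_0$. In this case only, we assume the following.
\begin{itemize}
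\item[$(\mathrm A_2)$] Almost surely, all the $\beta_n$ are invertible. If
$d\geq2$, the conditional laws of $\veps_{n+1}$ given $\cF_n$ have densities
bounded by a constant.
\end{itemize}
The first requirement is the zero divisor problem of \cite{MC}. It is automatic
when $\beta_0$ is invertible and the noise has conditional densities, see
(\ref{BETA}).

Unless otherwise stated, $(x_n)$ is an arbitrary bounded deterministic sequence.
Let $m_0=0$, $m_n=Fm_{n-1}+Jx_{n+1-\iota}$, and
\[
\Lambda_n=I_\delta+n\Lambda+\sum_{k=1}^nm_km_k^t .
\]
This deterministic matrix is the information that would be collected by a
controller knowing $\theta$. Its smallest eigenvalue may remain bounded. Finally, put
\[
C_n=\frac1n\sum_{k=1}^n(X_k-x_k)(X_k-x_k)^t,\qquad
\Gamma_n=\frac1n\sum_{k=1}^n\veps_k\veps_k^t .
\]

\section{Main results}

We begin with the almost sure behavior of the closed loop.

\begin{thm}\label{AS}
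Assume $(\mathrm A_1)$, and also $(\mathrm A_2)$ if the gain is unknown. For every
bounded deterministic reference, there is almost surely a finite $C$ such that,
for all $n\geq1$,
\begin{equation}\label{INFO}
C^{-1}\bigl(\Lambda_n+(\log n)I_\delta\bigr)\leq S_n\leq
C\bigl(\Lambda_n+(\log n)I_\delta\bigr).
\end{equation}
The tracking is optimal. More precisely, almost surely,
\begin{equation}\label{LOG}
\sum_{k=1}^n(X_k-x_k-\veps_k)(X_k-x_k-\veps_k)^t
=(\log\det\Lambda_n)\,\Gamma+\cO\bigl(\sqrt{\log n\,\log\log\log n}\bigr),
\end{equation}
and $n(C_n-\Gamma_n)$ has the same expansion. The LS estimator is strongly
consistent, with
\begin{equation}\label{RATE}
\|\wh\theta_n-\theta\|^2=\cO\Bigl(\frac{\log\log\log n}{\log n}\Bigr),\qquad
\|\Lambda_n^{1/2}(\wh\theta_n-\theta)\|^2=\cO(\log\log n)\as
\end{equation}
\end{thm}

\begin{proof}
See Appendix D, which relies on Appendices B and C.
\end{proof}

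\begin{rem}
Up to bounded terms, $\log\det\Lambda_n$ lies between $r\log n$ and
$\delta\log n$. If $\sum_{k\leq n}\|x_k\|^2\leq n^{o(1)}$, the left-hand side of
(\ref{LOG}) divided by $\log n$ tends to $r\Gamma$.
\end{rem}

The second result gives confidence regions which require no knowledge of $r$ or of
the kernel of $\Lambda$.

\begin{thm}\label{CLT}
Under the assumptions of Theorem \ref{AS}, let $S_{n-1}=\Omega_n\Omega_n^t$ be the
Cholesky factorization. Then
\[
\Omega_n^t(\wh\theta_n-\theta)\law\cN(0,I_\delta\otimes\Gamma).
\]
\end{thm}

For small references, and in particular in regulation, all the limits are explicit.

\begin{thm}\label{TWO}
Assume in addition that $\sum_{k\leq n}\|x_k\|^2=o(\log n)$, and let
\[
\Theta_n=\sqrt n\,(I_\delta-\Pi)+\sqrt{\log n}\;\Pi .
\]
Then $\Theta_n^{-1}S_n\Theta_n^{-1}$ converges almost surely to $\Lambda+\Delta$, and
\begin{equation}\label{CLT2}
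\Theta_n(\wh\theta_n-\theta)\law\cN\bigl(0,(\Lambda+\Delta)^{-1}\otimes\Gamma\bigr).
\end{equation}
For all $u\in\dR^d$ and $v\in\dR^\delta$,
\begin{equation}\label{LIL1}
\limsup_{n\to\infty}\Bigl(\frac{\log n}{2\log\log\log n}\Bigr)^{1/2}
v^t(\wh\theta_n-\theta)u=(v^t\Delta^+v)^{1/2}(u^t\Gamma u)^{1/2}\as
\end{equation}
If $v$ belongs to the range of $\Lambda$, then
\begin{equation}\label{LIL2}
\limsup_{n\to\infty}\Bigl(\frac{n}{2\log\log n}\Bigr)^{1/2}
v^t(\wh\theta_n-\theta)u=(v^t\Lambda^+v)^{1/2}(u^t\Gamma u)^{1/2}\as
\end{equation}
\end{thm}

\begin{rem}
By (\ref{LIL1}), the first rate in (\ref{RATE}) is attained by every model for
which $\Lambda$ is singular. By (\ref{LIL2}), the second is attained by every
model. These rates, and the remainder in (\ref{LOG}), are those found by Liu
\cite{Liu} for scalar coprime models with unknown gain.
\end{rem}

The references of \cite{BV} are allowed to depend on the past of the noise. In
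that class a condition on the model cannot be avoided, and the exact one is
(\ref{RANK}).

\begin{thm}\label{PRED}
Assume $(\mathrm A_1)$ and a known gain. The LS estimator is strongly consistent
for all initial values and all predictable references such that
$\sum_{k\leq n}\|x_k\|^2=o(n)$ a.s. if and only if (\ref{RANK}) holds. When
(\ref{RANK}) fails, consistency can fail for a predictable reference tending to zero.
\end{thm}

\begin{proof}
Theorems \ref{CLT}, \ref{TWO} and \ref{PRED} are proved in Appendix E.
\end{proof}

\section{Examples}

Let $p=q=1$, with a known gain. Then
\[
F=\begin{pmatrix}0&0\\-A_1&-B_1\end{pmatrix},\qquad
G=\begin{pmatrix}I_d\\0\end{pmatrix},\qquad
J=\begin{pmatrix}I_d\\I_d\end{pmatrix},
\]
and $r=d+\rank[A_1\ \ B_1A_1\ \cdots\ B_1^{d-1}A_1]$. Thus (\ref{RANK}) is Kalman's
condition for the pair $(B_1,A_1)$. For $d\geq2$, it is strictly weaker than strong
controllability, which here means $\det A_1\neq0$.

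Take now $d=2$, $\Gamma=I_2$, $x_n=0$ and
\[
A_1=\begin{pmatrix}2&0\\0&0\end{pmatrix},\qquad
B_1=\begin{pmatrix}3/4&0\\0&-1/2\end{pmatrix}.
\]
The simulations of this model in \cite{BVPE}, with $n=1000$, suggest that the last
entry of $B_1$ cannot be estimated without added excitation. Here $r=3$, the kernel
of $\Lambda$ is the fourth coordinate axis, and $\tau_k=(-3/4)^{|k|}$ for $k\neq0$.
The only nonzero entry of $\Delta$ is
\[
\sum_{i,j\geq0}\tau_{i-j}2^{-i-j}
=\frac43\Bigl(3+2\sum_{k\geq1}\Bigl(-\frac38\Bigr)^k\Bigr)=\frac{36}{11}.
\]
Hence the estimator $\wh b_n$ of this entry does converge, and
$\sqrt{\log n}\,(\wh b_n+1/2)\law\cN(0,11/36)$. The corresponding standard deviation
is still about $0.21$ at $n=1000$. The sum in (\ref{LOG}) is equivalent to
$3(\log n)I_2$, although $\delta=4$.

Finally, in the scalar coprime case with unknown gain, the kernel of $\Lambda$ is
spanned by $\theta$. As $\theta^tF=0$ and $\theta^tJ=1$, we have
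$\theta^t\Delta\theta=(\delta-1)\Gamma$. Then (\ref{LIL1}) gives back the constant
$2\|\theta\|^2/(\delta-1)$ obtained in \cite{Liu} for the squared error.

\section{Conclusion}

For a known gain, causality alone yields consistency, the logarithm law and
asymptotic normality for every bounded deterministic reference. Controllability
only determines which combinations of the parameters are learned on the scale $n$.
The same holds for an unknown gain under $(\mathrm A_2)$, which answers the first
question raised at the end of \cite{BV} for the LS algorithm. The bound on the
density for $d\geq2$ is used only in Lemma \ref{GAIN}, and we do not know whether
it can be removed. Weighted least squares and ARMAX models are not treated here.

\appendix

\section{Proof of Lemma \ref{KEY}}

Let $y_n=Fy_{n-1}+G\veps_n$, with $y_n=0$ for $n\leq0$. This vector belongs to the
range of $\Lambda$. For $w\in\dR^\delta$, consider the $\delta\times d$ matrix
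\begin{equation}\label{Y0}
Y_k^0=\sum_{l\geq0}y_{k-l-\iota}\,w^tF^lJ
=\sum_{s=0}^{k-1-\iota}\ \sum_{i+l=s}F^iG\veps_{k-s-\iota}\,w^tF^lJ .
\end{equation}
The terms with different $s$ are uncorrelated. Let $w\neq0$ be in the kernel of
$\Lambda$, so that $w^tF^lG=0$ for all $l$. As $(F,[G\ J])$ is controllable, there is
a first $l<\delta$ with $w^tF^lJ\neq0$. The term $s=l$ is then
$G\veps_{k-l-\iota}w^tF^lJ$, which has positive variance. Hence
$\dE\|(\Lambda^+)^{1/2}Y_k^0\Gamma^{1/2}\|^2$, in Frobenius norm, is nondecreasing in
$k$ and positive for $k>\delta$. Its limit is $w^t\Delta w$, because
$\dE[y_{k-i}^t\Lambda^+y_{k-j}]$ tends to $\tau_{i-j}$. This proves the first
assertion.

Assume that the gain is known. Split $w^t$ into rows
$a_1,\ldots,a_p,b_1,\ldots,b_q$ and put $a(z)=\sum a_iz^i$, $b(z)=\sum b_jz^j$. The
transfer function from $\veps_{n+1}$ to $w^ty_n$ is $a+bB^{-1}(A-I_d)$. Setting
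$h=bB^{-1}$, we see that $\Lambda$ is singular if and only if there is a nonzero
rational row $h$, with $h(0)=0$, such that $h(I_d-A)$ and $hB$ are polynomials of
degrees at most $p$ and $q$. Under (\ref{RANK}), such an $h$ has no finite pole and
is bounded at infinity, so $h=h(0)=0$. Conversely, if a nonzero row $e$ annihilates
$[A_p\ B_q]$, take $h=ze$. If it annihilates $[I_d-A(z_0)\ \ B(z_0)]$, then
$z_0\neq0$ and we take $h=ze/(z-z_0)$. A complex null vector of $\Lambda$ provides a
real one. \qed

\section{The ideal closed loop}

From now on, $L_n=\log(n+3)$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ are the
Frobenius norm and scalar product. The letter $c$ denotes small positive
deterministic constants. The letter $C$ denotes large constants, which in pathwise
statements may depend on the path but never on time. We omit the words ``almost
surely''.

We may suppose that $\alpha\leq4$ and that the supremum in (\ref{NOISE}) is bounded
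by a deterministic constant. Indeed, from the first time the conditional moment
exceeds a given level, replace the noise by an independent $\cN(0,\Gamma)$ white
noise. The assumptions are preserved, and the path is unchanged with a probability
tending to one with the level. We fix $\gamma$ and $\kappa>0$ such that
\[
(\gamma-\kappa)\alpha>2,\qquad \gamma+\kappa<1,\qquad \kappa<\alpha/2-1 .
\]
Then $\kappa<1/2<\gamma$, and $\|\veps_n\|^2=\cO(n^\gamma)$ by the Borel--Cantelli lemma.

\subsection*{Martingale estimates}
Let $(a_k)$ be adapted and scalar, and $s_n=1+\sum_{k\leq n}a_k^2$. Chow's theorem
\cite[Theorem 2.18]{HH} gives, for all $b>1/2$,
\begin{equation}\label{CHOW}
\sum_{k\leq n}a_k\veps_{k+1}=\cO(s_n^b),\qquad
\sum_{k\leq n}a_k(\veps_{k+1}\veps_{k+1}^t-\Gamma)
=\cO\Bigl(\bigl(1+\sum_{k\leq n}|a_k|^{\alpha/2}\bigr)^\gamma\Bigr).
\end{equation}
If $s_n\to\infty$ and $a_n^2=\cO(s_n^\gamma)$, then
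\begin{equation}\label{STOUT}
\limsup_{n\to\infty}\,(2s_n\log\log s_n)^{-1/2}\sum_{k\leq n}a_ku^t\veps_{k+1}
=(u^t\Gamma u)^{1/2}.
\end{equation}
To see this, truncate the $k$-th term at $s_k^{1/2-c}$, where $c$ is so small that
$\sum|a_k|^\alpha s_k^{-\alpha(1/2-c)}$ converges, and recenter it. By the
Borel--Cantelli and Kronecker lemmas, the sum changes by $o(\sqrt{s_n})$ and its
bracket by $o(s_n)$. Stout's LIL \cite{S}, valid for increments with predictable
bounds $o((s_n/\log\log s_n)^{1/2})$, then applies.

Put $S_{-1}=I_\delta$, $E_n=\wh\theta_n-\theta$ and
$M_n=E_0+\sum_{k<n}\Phi_k\veps_{k+1}^t$, so that $E_n=S_{n-1}^{-1}M_n$. Let
$\cV_n=M_n^tS_{n-1}^{-1}M_n$ and $V_n=\tr\cV_n$. We shall often use the inequality
$\|E_n^ta\|^2\leq V_n\,a^tS_{n-1}^{-1}a$. With $g_n=\Phi_n^tS_{n-1}^{-1}\Phi_n$ and
$f_n=\Phi_n^tS_n^{-1}\Phi_n=g_n/(1+g_n)$, the Sherman--Morrison formula gives the
classical identity \cite{LW}
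\begin{equation}\label{ENERGY}
\cV_{n+1}-\cV_n=f_n\veps_{n+1}\veps_{n+1}^t
-(1-f_n)(\pi_n\pi_n^t+\pi_n\veps_{n+1}^t+\veps_{n+1}\pi_n^t).
\end{equation}
Since $\sum_{k\leq n}f_k\leq\sum_{k\leq n}\log(1+g_k)=\log\det S_n$, it follows from
(\ref{CHOW}) that
\begin{equation}\label{BASIC}
V_{n+1}+\sum_{k\leq n}(1-f_k)\|\pi_k\|^2\leq C\bigl(1+\min(n,\log\det S_n)\bigr).
\end{equation}

\subsection*{Decomposition of the regressor}
Let $\vphi_n=y_n+m_n$, with $\vphi_n=0$ for $n\leq0$. By (\ref{STATE}) and (\ref{LOOP}),
\[
\Phi_n=\vphi_n+z_n,\qquad z_n=Fz_{n-1}+J\pi_{n-\iota},\qquad z_0=\Phi_0 .
\]
The sequence $(m_n)$ is bounded, $\|y_n\|^2=\cO(n^\gamma)$, and
\begin{equation}\label{ZR}
\sum_{k\leq n}\|z_k\|^2\leq C\cR_n\qquad\text{where}\qquad
\cR_n=1+\sum_{k\leq n}\|\pi_k\|^2 .
\end{equation}
For $y$ in the range of $\Lambda$, we have $yy^t\leq C\|y\|^2\Lambda$ and
$y^t\Lambda_n^{-1}y\leq C\|y\|^2/n$. Put
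\[
T_n=\exp(L_n^\kappa),\qquad Q_n=\Lambda_n+T_nI_\delta,\qquad W_n=\Lambda+m_nm_n^t,
\]
with $W_n=0$ for $n\leq0$. Note that $T_n$ grows faster than any power of $L_n$ and
slower than any power of $n$, and that
$\dE[\vphi_n\vphi_n^t]\leq W_n\leq Q_n-Q_{n-1}$ for $n\geq1$. The $i$-th
\emph{epoch} is the deterministic, possibly empty, interval of all $n$ such that
$2^i\leq\det\Lambda_n\det Q_n<2^{i+1}$. On it, $L_n$ is of order $i$, and
$\Lambda_n$ and $Q_n$ vary by a factor at most $2$.

\begin{lem}\label{SLLN}
Let $\vphi'$ and $\vphi''$ be images of $\vphi$ by scalar causal filters with
geometrically decreasing coefficients. Then
\[
\Lambda_n^{-1/2}\sum_{k\leq n}\bigl(\vphi_k'\vphi_k''^{\,t}
-\dE[\vphi_k'\vphi_k''^{\,t}]\bigr)\Lambda_n^{-1/2}=\cO(n^{-c}).
\]
In particular,
$\Lambda_n^{-1/2}(I_\delta+\sum_{k\leq n}\vphi_k\vphi_k^t)\Lambda_n^{-1/2}
=I_\delta+\cO(n^{-c})$.
\end{lem}

\begin{proof}
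Write $\vphi'=y'+m'$ and $\vphi''=y''+m''$. The centered sum of the
$y_k'y_k''^{\,t}$ is a combination, with summable weights, of the centered sums of the
$\veps_{k-i}\veps_{k-j}^t$. These are martingales whose maxima up to time $n$ have
$L^{\alpha/2}$ norm at most $Cn^{2/\alpha}$, by Burkholder's inequality. By the
Borel--Cantelli lemma along powers of two, this term is $\cO(n^\gamma)$, hence
$\cO(n^{\gamma-1})$ after normalization.

Let $b$ be the end of the $i$-th epoch. As $\sum_{k\leq b}m_k'm_k'^{\,t}\leq C\Lambda_b$,
Doob's inequality, applied lag by lag, shows that
$\max_{n\leq b}\|\Lambda_b^{-1/2}\sum_{k\leq n}m_k'y_k''^{\,t}\|$ is bounded in $L^2$.
It is therefore $\cO(i)$, and the normalized mixed terms are $\cO(L_n/\sqrt n)$. For
the last assertion, note that $W_k-\dE[\vphi_k\vphi_k^t]=F^k\Lambda(F^k)^t$, and that
the sum of these matrices is at most $C\Lambda$.
\end{proof}

The bound (\ref{BASIC}) improves as soon as the information matrix is roughly
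deterministic.

\begin{lem}\label{SELF}
Let $(\Phi_k)$ be any adapted sequence in $\dR^\delta$, and define $S_n$, $M_n$, $V_n$
as above. Then $V_{n+1}\leq CL_n^\gamma$ for all $n$ such that
$T_n^{-2}Q_n\leq S_n\leq T_nQ_n$.
\end{lem}

\begin{proof}
Let $[a,b]$ be the $i$-th epoch and $P=T_b^{-2}Q_a$. Mark with a prime the quantities
computed with $S_k+P$ instead of $S_k$. If $n\in[a,b]$ satisfies the assumption, then
$S_n+P\leq2S_n\leq4T_b^3P$. Hence $V_{n+1}\leq2V_{n+1}'$ and
$\sum_{k\leq n}f_k'\leq\ell$, where $\ell=\delta\log(4T_b^3)\leq Ci^\kappa$. By
(\ref{ENERGY}), with the adapted vectors $e_k=-(1-f_k')\pi_k'$,
\[
V_{n+1}'\leq\|M_0\|^2+\sum_{k\leq n}f_k'\|\veps_{k+1}\|^2
+\sum_{k\leq n}\bigl(2e_k^t\veps_{k+1}-\|e_k\|^2\bigr).
\]
For adapted weights $w_k\geq0$ of sum at most $s$, Jensen's inequality gives
$\dE(\sum w_k\|\veps_{k+1}\|^2)^{\alpha/2}\leq Cs^{\alpha/2}$. Thus the first sum,
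stopped before $\sum f_k'$ exceeds $\ell$, is larger than $t$ with probability at most
$C(\ell/t)^{\alpha/2}$. If the second sum exceeds $t$ at some time, then at that time
$\sum\|e_k\|^2\leq2^lt$ and $2\sum e_k^t\veps_{k+1}>2^{l-1}t$ for some $l\geq0$. By
Burkholder's inequality and the same moment bound, this has probability at most
$C\sum_l(2^lt)^{-\alpha/2}$. For $t=i^\gamma$, both probabilities are summable in $i$.
\end{proof}

We now introduce the prediction error of an ideal loop, and the response to it:
\[
N_n=\sum_{k<n}\vphi_k\veps_{k+1}^t,\quad \bar E_n=Q_n^{-1}N_n,\quad
\bar\pi_n=-\bar E_n^t\vphi_n,\quad \bar z_n=F\bar z_{n-1}+J\bar\pi_{n-\iota},
\]
with $\bar z_0=0$. Put $\bar g_n=\vphi_n^tQ_n^{-1}\vphi_n$. By Lemma \ref{SLLN}, Lemma
\ref{SELF} applies to $(\vphi_k)$ for all large $n$, and we have
\begin{equation}\label{IDEALB}
\|Q_n^{1/2}\bar E_n\|^2=\cO(L_n^\gamma),\qquad
\max_{k\leq n}\vphi_k^tQ_n^{-1}\vphi_k=\cO(T_n^{-1}),\qquad
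\sum_{k\leq n}\bar g_k=\cO(L_n).
\end{equation}
In particular, $\bar\pi_n$ and $\bar z_n$ tend to zero.

\begin{lem}\label{IDEAL}
There are nondecreasing deterministic matrices $0\leq D_n\leq CL_nI_\delta$ such that
$\Sigma_n=\Lambda_n+D_n$ satisfies $\Sigma_n\geq cL_nI_\delta$ and
\[
\Sigma_n^{-1/2}\sum_{k\leq n}(\vphi_k+\bar z_k)(\vphi_k+\bar z_k)^t\,\Sigma_n^{-1/2}
=I_\delta+\cO(L_n^{-c}).
\]
If $\sum_{k\leq n}\|x_k\|^2=o(L_n)$, then $\Pi D_n\Pi/L_n$ tends to $\Delta$.
\end{lem}

\begin{proof}
\emph{Step 1: the matrices $D_n$.} Fix $w\in\dR^\delta$ and put
\[
Y_k=\sum_{l\geq0}\vphi_{k-l-\iota}w^tF^lJ,\qquad K_k=\dE[Y_k\Gamma Y_k^t],\qquad
w^tD_nw=\sum_{k=1}^n\tr(Q_k^{-1}K_k).
\]
For some $\rho<1$, we have $K_k\leq C\sum_l\rho^lW_{k-l}$. Since
$\sum_{k\leq n}\tr(Q_k^{-1}W_k)\leq\log\det Q_n$, we get $D_n\leq CL_nI_\delta$. The
centered part of $Y_k$ is the matrix $Y_k^0$ of (\ref{Y0}), and $Q_k\leq CkI_\delta$, so
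$\tr(Q_k^{-1}K_k)\geq c\,\dE\|Y_k^0\|^2/k$. By Appendix A,
$w^t\Lambda w+\dE\|Y_k^0\|^2\geq c\|w\|^2$ for $k>\delta$. Hence
$\Sigma_n\geq cL_nI_\delta$.

If the reference has energy $o(L_n)$, the means $\dE Y_k$ contribute $o(L_n)$ to $D_n$.
Moreover, $k\Lambda\leq Q_k\leq k\Lambda+o(k)I_\delta$, so the quadratic form
$kQ_k^{-1}$ tends to $\Lambda^+$ on the range of $\Lambda$. The last assertion follows
from Appendix A.

By Lemma \ref{SLLN} and polarization, it remains to prove that
\begin{equation}\label{GOAL}
\sum_{k\leq n}(w^t\bar z_k)^2=w^tD_nw+\cO(L_n^{1-c}),\qquad
\Lambda_n^{-1/2}\sum_{k\leq n}\vphi_k\,w^t\bar z_k=\cO(L_n^{\gamma/2}).
\end{equation}

\emph{Step 2: a piecewise constant approximation.} On the $i$-th epoch $[a,b]$, the
martingale $Q_a^{-1/2}(N_k-N_a)$ is bounded in $L^2$, uniformly in $i$. Start a new
interval each time it has moved by more than $1/i$. The expected number of intervals is
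at most $Ci^2$, so their number is eventually at most $i^4$. Start a new interval also
when $\log\det Q_k$ crosses a multiple of $1/i$. Let $\wt E_k$ be the value of $\bar E$
at the first point of the interval containing $k$. There are $\cO(L_n^5)$ intervals
before time $n$, and by (\ref{IDEALB}),
\begin{equation}\label{STEP}
\|Q_k^{1/2}(\wt E_k-\bar E_k)\|^2=\cO(L_k^{-1}).
\end{equation}
Hence $\wt\pi_k=-\wt E_k^t\vphi_k$ satisfies
$\sum_{k\leq n}\|\wt\pi_k-\bar\pi_k\|^2=\cO(\log L_n)$. The vector
$\wt z_k=-\sum_lF^lJ\wt E_k^t\vphi_{k-l-\iota}$ satisfies
$\wt z_k=F\wt z_{k-1}+J\wt\pi_{k-\iota}$, except at the first points of the intervals.
There the defect has squared norm $\cO(L_k/T_k)$ by (\ref{IDEALB}), and these quantities
are summable. Therefore $\sum_{k\leq n}\|\wt z_k-\bar z_k\|^2=\cO(\log L_n)$. By the
Cauchy--Schwarz inequality, it suffices to prove (\ref{GOAL}) with
$\langle\wt E_k,Y_k\rangle=-w^t\wt z_k$ in place of $w^t\bar z_k$.

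Lemma \ref{SLLN} applies to $\vphi_k$ and to the columns of $Y_k$. On an interval
starting at $s$, replacing their products by their expectations therefore costs
$\cO(s^{-c}L_s^\gamma)$, which is summable over the intervals. Introduce the
deterministic quadratic form $\cK_k(Z)=\dE\langle Z,Y_k\rangle^2$, which is at most
$C\tr(Z^tK_kZ)$. We obtain
\begin{align*}
\sum_{k\leq n}\langle\wt E_k,Y_k\rangle^2&=\sum_{k\leq n}\cK_k(\wt E_k)+\cO(1),\\
\Lambda_n^{-1/2}\sum_{k\leq n}\vphi_k\langle\wt E_k,Y_k\rangle
&=\Lambda_n^{-1/2}\sum_{k\leq n}m_k\langle\wt E_k,\dE Y_k\rangle+\cO(L_n^{\gamma/2}).
\end{align*}
In the second line, the covariance of $y_k$ and $Y_k^0$ has contributed at most
$Cn^{-1/2}\sum_{k\leq n}\|\Lambda^{1/2}\wt E_k\|$, which is $\cO(L_n^{\gamma/2})$. By
(\ref{STEP}), $\sum_{k\leq n}\cK_k(\wt E_k-\bar E_k)=\cO(\log L_n)$. We may thus put
$\bar E_k$ back in place of $\wt E_k$ when estimating the two right-hand sides.

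\emph{Step 3: the squares.} For $k>l$, we have $W_{k-l}\leq Q_k-Q_{k-l-1}$. Hence
$Q_k^{-1}W_{k-l}Q_k^{-1}$ is bounded by $Q_k^{-1}$ and by $Q_{k-l-1}^{-1}-Q_k^{-1}$, and
its sum over $k\geq j$ is at most $2(l+1)Q_j^{-1}$. It follows that
\[
P_j:=\sum_{k\geq j}Q_k^{-1}K_kQ_k^{-1}\leq CQ_j^{-1},\qquad
\cP_j(Z):=\sum_{k\geq j}\cK_k(Q_k^{-1}Z)\leq C\|Q_j^{-1/2}Z\|^2 .
\]
As $N_1=0$, a summation by parts gives
\[
\sum_{k=1}^n\cK_k(\bar E_k)=-\cP_{n+1}(N_{n+1})
+\sum_{k=1}^n\bigl(\cP_{k+1}(N_k+\vphi_k\veps_{k+1}^t)-\cP_{k+1}(N_k)\bigr).
\]
The first term is $\cO(L_n^\gamma)$. The part which is linear in $\veps_{k+1}$ has
coefficients of squared norm $\cO(L_k^\gamma\bar g_k)$, so its sum is $\cO(L_n^{1-c})$
by (\ref{CHOW}). The quadratic part has coefficients $\cO(\bar g_k)$. By (\ref{CHOW}),
its sum is within $\cO(L_n^\gamma)$ of
\[
\sum_{k=1}^n\vphi_k^tP_{k+1}\vphi_k
=\sum_{k=1}^n\tr\Bigl(Q_k^{-1}K_kQ_k^{-1}\sum_{j<k}\vphi_j\vphi_j^t\Bigr)+\cO(1).
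\]
By Lemma \ref{SLLN} and (\ref{IDEALB}), the inner sum is $Q_k-T_kI_\delta$ up to an
error lying between $\pm CQ_k/T_k$. The last display thus equals
$w^tD_nw-\sum_{k\leq n}T_k\tr(P_k-P_{k+1})+\cO(1)$. As $\tr P_k\leq C/T_k$, another
summation by parts shows that the remaining sum is $\cO(\log T_n)$. This proves the
first half of (\ref{GOAL}).

\emph{Step 4: the cross term.} Let
$Z_n=\Lambda_n^{-1/2}\sum_{k\leq n}m_k\langle\bar E_k,\dE Y_k\rangle$. For fixed $n$, a
coordinate of $Z_n$ has the form
\[
\sum_{k=1}^na_k\langle\bar E_k,\dE Y_k\rangle=\sum_{j=1}^{n-1}\vphi_j^th_{j+1}\veps_{j+1},
\qquad h_j=\sum_{k=j}^na_kQ_k^{-1}\dE Y_k,
\]
with deterministic $a_k$ such that $\sum a_k^2\leq1$. We argue as for Hardy's inequality.
Let $H^2=\sum_j\|W_j^{1/2}h_j\|^2$. Since $W_j\leq Q_j-Q_{j-1}$ and $h_{n+1}=0$,
\[
H^2\leq\sum_{j=1}^n\bigl(\|Q_j^{1/2}h_j\|^2-\|Q_j^{1/2}h_{j+1}\|^2\bigr)
\leq2\sum_{j=1}^na_j\langle h_j,\dE Y_j\rangle .
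\]
As $\|h_{k+1}-h_k\|\leq C|a_k|$, we have $(\sum_j\|h_j^tm_{j-l}\|^2)^{1/2}\leq H+Cl$.
Hence $H^2\leq C\sum_l\rho^l(H+l)$. So $H\leq C$, and also
$\sum_j\|W_j^{1/2}h_{j+1}\|^2\leq C$. The $L^\alpha$ norm of
$\vphi_j^th_{j+1}\veps_{j+1}$ is at most $C\|W_j^{1/2}h_{j+1}\|$. The inequalities of
Burkholder and Minkowski now give $\sup_n\dE\|Z_n\|^\alpha<\infty$.

Consequently, $\|Z_a\|^2=\cO(i^\gamma)$ at the first point $a$ of the $i$-th epoch. The
other terms of the epoch add at most $CL_n^{\gamma/2}$, by the Cauchy--Schwarz inequality
and (\ref{IDEALB}), because the sum of $\|Q_k^{-1/2}\dE Y_k\|^2$ over an epoch is
bounded. This completes the proof of (\ref{GOAL}).
\end{proof}

\section{A priori bounds}

We show here that $\cR_n$ is very small compared with $n$ infinitely often. We use two
elementary consequences of the stability of $F$.

\emph{Contraction.} There are a norm $|\cdot|$, $\eta>0$ and $\rho<1$ with the following
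property. If $u'=Fu+J\pi+e$ and $\|\pi\|\leq\eta\max(\|u\|,\|u'\|)+b$, then
$|u'|\leq\rho|u|+C(b+\|e\|)$. It suffices to take a norm for which $|F|<1$, and $\eta$
small.

\emph{Trimming.} Let $u_k=Fu_{k-1}+Je_{k-\iota}$ for $1\leq k\leq n$. Suppose that, apart
from $N$ of them which are bounded by $H\geq N+2$, the $e_k$ satisfy
$\sum\|e_k\|^2\leq s$. Then, apart from at most $CN\log H$ of them, the $u_k$ satisfy
$\sum\|u_k\|^2\leq C(1+\|u_0\|^2+s)$. Indeed, after $C\log H$ steps, the response to each
exceptional input has $\ell^2$ norm at most $1/H$.

The next lemma says that a large vector can point in a poorly known direction at most
$\delta$ times.

\begin{lem}\label{COUNT}
Let $K\geq1$. If $k_1<\cdots<k_{\delta+1}$ and the vectors $a_i$ satisfy
\[
a_i^tS_{k_i-1}^{-1}a_i\geq\|a_i\|^2/K,\qquad a_i^tS_{k_i}^{-1}a_i\leq K,
\]
then $\min_i\|a_i\|^2\leq CK^{\delta+2}$, where $C$ only depends on $\delta$.
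\end{lem}

\begin{proof}
Let $t=\min\|a_i\|^2/K$, which we may suppose at least $1$, and $u_i=a_i/\|a_i\|$. Then
$t\,u_iu_i^t\leq S_{k_i}$. Hence $P_i=I_\delta+t\sum_{j\leq i}u_ju_j^t$ satisfies
$P_{i-1}\leq(\delta+1)S_{k_i-1}$, and $\det P_i/\det P_{i-1}\geq t/((\delta+1)K)$. We
conclude by comparing the product of these $\delta+1$ ratios with the bound
$\det P_{\delta+1}\leq(1+(\delta+1)t)^\delta$.
\end{proof}

Put $H_k=k+2+\max_{j\leq k}\|\Phi_j\|$. By (\ref{BASIC}), $\wh\theta_k$,
$\wh\theta_{k+1}$, $\pi_k$ and $e_k=\pi_k+\veps_{k+1}$ are bounded by $H_k^C$.

\begin{lem}\label{GAIN}
If the gain is unknown, $\beta_0$ is invertible and the noise has bounded conditional
densities, then $\|\beta_{k+1}^{-1}\|\leq H_k^C$ for all $k$.
\end{lem}

\begin{proof}
Let $P\neq0$ be a polynomial of degree at most two on $\dR^d$, and $\|P\|$ the norm of
its coefficients. By the Remez inequality \cite{BG}, the set
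$\{\|e\|\leq k:|P(e)|\leq t\|P\|\}$ has measure at most $Ck^d\sqrt t$. Let $(P_k)$ be a
sequence of polynomials of degree at most two with $\cF_k$-measurable coefficients.
Applying this bound to $P_k(\pi_k+\cdot)$, and using the Borel--Cantelli lemma, we find
that for large $k$,
\begin{equation}\label{GENERIC}
\|P_k\|\leq H_k^C\,|P_k(e_k)| .
\end{equation}

Let $\xi_k^X$ and $\xi_k^U$ be the blocks of $\xi_k=S_k^{-1}\Phi_k$ in the positions of
$X_k$ and $U_k$. Let $\wh A_k$ be the estimate of $A_1$, and define $c_k$ by
$\xi_k^U=\beta_k^tc_k$. By (\ref{LS}),
\begin{equation}\label{BETA}
\wh A_{k+1}=\wh A_k+e_k(\xi_k^X)^t,\qquad \beta_{k+1}=(I_d+e_kc_k^t)\beta_k .
\end{equation}
By (\ref{GENERIC}), there is $C_0$ such that, for large $k$,
\begin{equation}\label{DET}
|\det\beta_{k+1}|/|\det\beta_k|=|1+c_k^te_k|\geq H_k^{-C_0}(1+\|c_k\|).
\end{equation}
Let $k$ be large and $H=H_{k+2}$. If $\|c_k\|$ or $\|c_{k+1}\|$ exceeds $H^{2C_0}$, then
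$|\det\beta_{k+2}|\geq|\det\beta_k|$. We claim that otherwise the smallest singular value
$\sigma$ of $\beta_k$ is at least $H^{-C}$. Given the claim,
$|\det\beta_{k+2}|\geq\min(|\det\beta_k|,H_{k+2}^{-C})$, so that
$|\det\beta_k|\geq H_k^{-C}$ for all $k$. One more use of (\ref{DET}) then proves the
lemma.

To prove the claim, write $a\approx b$ for $\|a-b\|\leq\sigma H^C$. The matrix
$I_d+e_kc_k^t$ and its inverse are bounded by $H^C$. Let $u_0$ be an $\cF_k$-measurable
unit vector with $\|u_0^t\beta_k\|=\sigma$, and let $u_1$ be the unit vector in the
direction of $(I_d+c_ke_k^t)^{-1}u_0$. Let $(j,u)$ be either $(k,u_0)$ or $(k+1,u_1)$.
Then $u$ is $\cF_j$-measurable and $u^t\beta_j\approx0$. Put $s=\xi_j^t\Phi_{j+1}$. As
$X_{j+1}=x_{j+1}+e_j$, equation (\ref{CONTROL}) at time $j+1$ reads
\[
\beta_jU_{j+1}+\wh A_je_j+b+se_j=0,
\]
where $b$ is $\cF_j$-measurable. Substituting this value of $\beta_jU_{j+1}$ in the
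definition of $s$ gives
\[
s(1+c_j^te_j)=s_j+(\xi_j^X-\wh A_j^tc_j)^te_j ,
\]
where $s_j$ is $\cF_j$-measurable. Both $b$ and $s_j$ are bounded by $H^C$. Multiply the
first equation by $u^t$ and eliminate $s$. We obtain $P(e_j)\approx0$, where
\[
P(e)=(1+c_j^te)\,u^t(\wh A_je+b)+(u^te)\bigl(s_j+(\xi_j^X-\wh A_j^tc_j)^te\bigr).
\]
By (\ref{GENERIC}), all the coefficients of $P$ are $\approx0$. The terms of degree zero,
one and two give in turn $u^tb\approx0$, $u^t(\wh A_j+s_jI_d)\approx0$ and
$\xi_j^X\approx(\wh A_j+s_jI_d)^tc_j$. With $\Xi_j(s)=[\wh A_j+sI_d\ \ \beta_j]$, this means
\[
u^t\Xi_j(s_j)\approx0,\qquad
\begin{pmatrix}\xi_j^X\\ \xi_j^U\end{pmatrix}\approx\Xi_j(s_j)^tc_j .
\]
By (\ref{BETA}), it follows that $\Xi_{k+1}(s_k)\approx(I_d+e_kc_k^t)\Xi_k(s_k)$. Hence
$u_1^t\Xi_{k+1}(s_k)\approx0$, which forces $s_{k+1}\approx s_k$. Consequently,
$(\xi_{k+1}^X,\xi_{k+1}^U)$ is within $\sigma H^C$ of $\Xi_k(s_k)^t(u_0^\perp)$, an
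$\cF_k$-measurable subspace of dimension at most $d-1$.

On the other hand, $(1+g_{k+1})\xi_{k+1}=S_k^{-1}\Phi_{k+1}$. Thus
$(1+g_{k+1})(\xi_{k+1}^X,\xi_{k+1}^U)$ is an $\cF_k$-measurable affine function of
$(X_{k+1},U_{k+1})$. Its linear part is a principal submatrix of $S_k^{-1}$, whose
inverse is bounded by $H^C$. Therefore $X_{k+1}$, and hence $e_k$, is within
$\sigma H^C$ of an $\cF_k$-measurable affine hyperplane of $\dR^d$. Applying
(\ref{GENERIC}) to its normalized equation, we get $\sigma\geq H^{-C}$. All the
polynomials used here are defined for every $k$, whatever the size of $c_k$ and
$c_{k+1}$, so that (\ref{GENERIC}) does apply to them.
\end{proof}

\begin{lem}\label{OFTEN}
Under the assumptions of Theorem \ref{AS}, $\cR_n\leq\exp(\frac12L_n^{\kappa/3})$ for
infinitely many $n$.
\end{lem}

\begin{proof}
\emph{Step 1: a polynomial bound.} We prove that, for infinitely many $n$,
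\begin{equation}\label{POLY}
\|\Phi_k\|\leq(k+L_n)^C\quad\text{for all } k\leq n .
\end{equation}
Suppose that, for some $n$ and some $b\geq1$,
\begin{equation}\label{GROWTH}
\|\Phi_j\|\leq(bH_{j-1})^C\quad\text{for all } 1\leq j\leq n .
\end{equation}
Fix $k\leq n$. By (\ref{BASIC}), if $j\leq k$ and $\|\pi_j\|>\eta\|\Phi_j\|$, then
$g_j\geq\|\Phi_j\|^2/(C(k+1))$. As $f_j\leq1$, Lemma \ref{COUNT} shows that
$\|\pi_j\|\leq\eta\|\Phi_j\|+(k+2)^C$ for all $j\leq k$, with at most $\delta$
exceptions. By contraction, $|\Phi_j|\leq\rho|\Phi_{j-1}|+(k+2)^C$ with at most $\delta$
exceptions, at which we use (\ref{GROWTH}). Hence $H_k\leq(b(k+2))^C$ for all $k\leq n$.

If the gain is known, (\ref{GROWTH}) holds for all $n$ with $b=1$, by (\ref{STATE}). If it
is unknown, the same is true by (\ref{CONTROL}) whenever
$\|\beta_{k+1}^{-1}\|\leq H_k^C$ for all $k$. By Lemma \ref{GAIN}, the only remaining
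case is that in which $d=1$ and $|\beta_{n+1}-B_0|>|B_0|/2$ for infinitely many $n$. For
such an $n$, we have $\|E_{n+1}\|^2\leq V_{n+1}$ and $|E_{n+1}^t\Phi_j|^2\leq V_{n+1}$ for
all $j\leq n$. The coefficient of $U_j$ in $E_{n+1}^t\Phi_j$ is $\beta_{n+1}-B_0$, so
(\ref{GROWTH}) holds with $b=1+V_{n+1}$. By (\ref{BASIC}), we first get $b\leq Cn$, hence
$H_n\leq(n+2)^C$, and then $b\leq CL_n$. This proves (\ref{POLY}) in all cases.

\emph{Step 2: the directions excited by the noise.} Let $n$ be large and satisfy
(\ref{POLY}), and let $L_n\leq k\leq n$. Then $\log\det S_k\leq CL_k$. At most $CL_k$
indices $j\leq k$ have $f_j>1/2$, and $\|\pi_j\|\leq k^C$ for them. By (\ref{BASIC}), the
other $\pi_j$ have energy at most $CL_k$. By trimming, $(z_j)_{j\leq k}$ has energy at
most $CL_k$ outside a set of $CL_k^2$ indices. On this set, we use
$\vphi_j\vphi_j^t\leq C(k^\gamma\Lambda+I_\delta)$. Lemma \ref{SLLN} gives
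\[
\tfrac12k\Lambda\leq2S_k+CL_k^2(k^\gamma\Lambda+I_\delta),
\]
whence $k\Lambda\leq CL_k^2S_k$. Consequently, for $L_n+1\leq k\leq n$,
\[
y_k^tS_{k-1}^{-1}y_k\leq1,\qquad z_k^tS_k^{-1}z_k\leq C,\qquad
g_k\leq C(1+\|z_k\|^2),\qquad V_k\leq CL_n .
\]

\emph{Step 3.} Apply Lemma \ref{COUNT}, with $K=CL_n$, to the vectors $z_k$ such that
$\|E_k^tz_k\|>\eta\|z_k\|$. We find that $\|\pi_k\|\leq\eta\|z_k\|+L_n^C$ for
$L_n+1\leq k\leq n$, with at most $\delta$ exceptions. Let $s=\kappa/4$ and
$n_j=\lfloor\exp((\log n)^{s^j})\rfloor$ for $0\leq j\leq\delta+1$. For large $n$, all
the $n_j$ exceed $L_n+1$, and one of the $\delta+1$ intervals $(n_{j+1},n_j]$ contains no
exception. By contraction and (\ref{POLY}), $\|z_k\|$ and $g_k$ are at most $n_{j+1}^C$
on this interval. Since $(1-f_k)(1+g_k)=1$, (\ref{BASIC}) and (\ref{POLY}) give
$\cR_{n_j}\leq n_{j+1}^C\leq\exp(CL_{n_j}^{\kappa/4})$. As $n_j$ tends to infinity with
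$n$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{AS}}

Call $k$ \emph{regular} if $\cR_k\leq\sqrt{T_k}$, and call $n$ \emph{good} if
$\cR_n\leq\exp(L_n^{\kappa/3})$.

\emph{Step 1: comparison with a ridge predictor.} Put
\[
\pi_k^*=-M_k^t(S_{k-1}+T_kI_\delta)^{-1}\Phi_k,\qquad
g_k^*=\Phi_k^t(S_{k-1}+T_kI_\delta)^{-1}\Phi_k .
\]
The Cauchy--Schwarz inequality for the form $S_{k-1}^{-1}-(S_{k-1}+T_kI_\delta)^{-1}$ gives
\begin{equation}\label{RIDGE1}
\|\pi_k-\pi_k^*\|^2\leq V_k(g_k-g_k^*).
\end{equation}
With $u_k=\log\det(I_\delta+T_kS_k^{-1})\geq0$, we have
\[
(1-f_k)(g_k-g_k^*)\leq\log\frac{1+g_k}{1+g_k^*}
\leq u_{k-1}-u_k+\delta\log\frac{T_k}{T_{k-1}} .
\]
Therefore
\begin{equation}\label{RIDGE2}
\sum_{k\leq n}(1-f_k)(g_k-g_k^*)\leq CL_n^\kappa .
\end{equation}

Let $k$ be large and regular. By Lemma \ref{SLLN} and (\ref{ZR}), we have
$\Lambda_k\leq C\cR_kS_k$ and $S_k\leq CQ_k$. So $V_{k+1}\leq CL_k^\gamma$ by Lemma
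\ref{SELF}. For the same reasons, and by (\ref{CHOW}) with $b=2/3$,
\[
Q_k^{-1/2}(S_{k-1}+T_kI_\delta)Q_k^{-1/2}=I_\delta+\cO(T_k^{-1/4}),\qquad
Q_k^{-1/2}(M_k-N_k)=\cO(T_k^{-1/6}).
\]
Together with (\ref{IDEALB}), this gives $g_k^*=\cO(T_k^{-1/2})$ and
\begin{equation}\label{RIDGE3}
\|\pi_k^*-\bar\pi_k\|^2\leq C\frac{\bar g_k}{T_k^{1/3}}+C\frac{L_k\|z_k\|^2}{T_k}
\leq C\frac{\bar g_k}{T_k^{1/3}}+C\frac{\|z_k\|^2}{\cR_k^{3/2}} .
\end{equation}
The right-hand side is summable, by (\ref{IDEALB}) and (\ref{ZR}).

\emph{Step 2: self-excitation at good times.} Let $n$ be large and good, and
$k_n=\lceil\exp\sqrt{L_n}\,\rceil$. Every $k\in[k_n,n]$ is regular, and
$\log\det S_{k_n}\leq C\sqrt{L_n}$. By Step 1 and (\ref{BASIC}), $V_k\leq CL_n^\gamma$
for all $k\leq n+1$. We use (\ref{BASIC}) and (\ref{IDEALB}) for $k\leq k_n$, and
(\ref{RIDGE1})--(\ref{RIDGE3}) for $k>k_n$. This gives
\begin{equation}\label{CLOSE}
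\sum_{k\leq n}(1-f_k)\|\pi_k-\bar\pi_k\|^2
\leq CL_n^{(1+\gamma)/2}+CL_n^{\gamma+\kappa}\leq CL_n^{1-c}.
\end{equation}
At most $C\sqrt{L_n}$ indices $k\leq n$ have $f_k>1/2$. For $k\leq k_n$, this follows from
the bound on $\det S_{k_n}$. For $k>k_n$, it follows from (\ref{RIDGE2}), as $g_k^*$ is
small. At these indices, $\|\pi_k-\bar\pi_k\|\leq T_n$. By trimming, $z_k-\bar z_k$ has
energy at most $CL_n^{1-c}$ outside a set of $CL_n^{1/2+\kappa}$ indices. For each index
of this set,
\[
(\vphi_k+\bar z_k)(\vphi_k+\bar z_k)^t\leq C(n^\gamma\Lambda+I_\delta)\leq C\Sigma_n/L_n .
\]
Hence $\sum_{k\leq n}(\vphi_k+\bar z_k)(\vphi_k+\bar z_k)^t\leq2S_n+CL_n^{-c}\Sigma_n$.
By Lemma \ref{IDEAL}, every large good $n$ satisfies
\begin{equation}\label{GOOD}
S_n\geq\Sigma_n/3,\qquad V_{n+1}\leq CL_n^\gamma,\qquad \|E_{n+1}\|^2\leq CL_n^{\gamma-1}.
\end{equation}

\emph{Step 3: all large times are good.} Take a large $n_1$ given by Lemma \ref{OFTEN},
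and suppose that $n_1,\ldots,n$ are good. For $n_1<k\leq n+1$, (\ref{GOOD}) gives
$\|E_k\|\leq\eta$ and $y_k^tS_{k-1}^{-1}y_k\leq Ck^{\gamma-1}$, hence
$\|\pi_k\|\leq\eta\|z_k\|+C$. By contraction, $\|z_k\|^2$ and $g_k$ are at most
$C\cR_{n_1}$ for these $k$. Then (\ref{BASIC}) gives $\cR_{n+1}\leq C\cR_{n_1}L_n$, with
$C$ independent of $n_1$ and $n$. So $n+1$ is good if $n_1$ was large enough.

Thus (\ref{GOOD}) holds for all large $n$. It follows that $(z_n)$ is bounded,
$g_n=\cO(1/L_n)$, $g_n^*=\cO(1/T_n)$ and $\pi_n\to0$. Now (\ref{CLOSE}) yields
$\sum_{k\leq n}\|z_k-\bar z_k\|^2=\cO(L_n^{1-c})$, and Lemma \ref{IDEAL} gives
\begin{equation}\label{EQUIV}
\Sigma_n^{-1/2}S_n\Sigma_n^{-1/2}=I_\delta+\cO(L_n^{-c}).
\end{equation}
This proves (\ref{INFO}). Write $g_k=g_k^*+(g_k-g_k^*)$. The first part is $\cO(1/T_k)$,
with partial sums $\cO(L_n)$. The second is $\cO(1/L_k)$, with partial sums
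$\cO(L_n^\kappa)$. As $\kappa<\alpha/2-1$, there is a deterministic $c_1>0$ such that
\begin{equation}\label{LYAP}
\sum_kL_k^{\alpha c_1}g_k^{\alpha/2}<\infty .
\end{equation}

\emph{Step 4: rates.} Let $(h_j)$ and $(b_j)$ be deterministic vectors and times such that
$h_j^t\Sigma_{b_j}h_j\leq1$. We claim that
\begin{equation}\label{MAX}
\max_{n\leq b_j}\|h_j^tM_{n+1}\|=\cO(\sqrt{\log j}).
\end{equation}
Replace $\veps_{k+1}$ by zero when
$\|\Sigma_k^{-1/2}\Phi_k\|\,\|\veps_{k+1}\|>L_k^{-c_1}$, and recenter. By (\ref{EQUIV})
and (\ref{LYAP}), the truncation acts finitely often, and the centering terms multiplied
by $\|\Sigma_k^{-1/2}\Phi_k\|$ are summable. The left-hand side of (\ref{MAX}) thus
changes by $\cO(1)$. The new martingales have increments bounded by $2L_k^{-c_1}$. Their
brackets are bounded by a constant $K$, uniformly in $j$, on an event whose probability
tends to one with $K$.

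By Freedman's inequality \cite{F}, a martingale with increments bounded by $a$ exceeds
$t$ while its bracket is at most $K$ with probability at most $\exp(-t^2/(2K+2at))$. With
$a=2$, we obtain (\ref{MAX}) with $\log j$ instead of $\sqrt{\log j}$. Take for $b_j$ the
ends of the epochs and for $h_j$ a column of $\Sigma_{b_j}^{-1/2}$. Since $\Sigma_n$
varies by a bounded factor on an epoch, we get
$\|\Sigma_n^{-1/2}M_{n+1}\|=\cO(\log L_n)$. We return to general $(h_j,b_j)$, and put
$t_j=\sqrt{\log j}$. By what we have just proved, the indices $k$ with $L_k^{c_1}<t_j$
contribute $\cO(\log t_j)$. The other increments are bounded by $2/t_j$, and Freedman's
inequality at a large multiple of $t_j$ proves (\ref{MAX}).

The same choice of $(h_j,b_j)$ now gives $V_n=\cO(\log L_n)$, which implies the second
half of (\ref{RATE}). For the first half, fix a unit vector $v$ and put
$\sigma_n^2=v^t\Sigma_n^{-1}v\leq C/L_n$. By (\ref{EQUIV}),
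$v^tE_{n+1}=v^t\Sigma_n^{-1}M_{n+1}+o(L_n^{-1/2})$. Cut the set
$\{n:2^i\leq L_n<2^{i+1}\}$ into at most $Ci$ intervals, on each of which the
nonincreasing sequence $\sigma_n^2$ varies by at most $2^{-i}/i$. If $b$ is the end of
the interval containing $n$, then
\[
\|\Sigma_n^{1/2}(\Sigma_n^{-1}-\Sigma_b^{-1})v\|^2\leq\sigma_n^2-\sigma_b^2\leq2^{-i}/i,
\]
so that $v^t(\Sigma_n^{-1}-\Sigma_b^{-1})M_{n+1}=\cO(2^{-i/2})$. Number all these
intervals in increasing order, so that $j\leq Ci^2$, and apply (\ref{MAX}) to the vectors
$\Sigma_b^{-1}v/\sigma_b$. We get $\|v^t\Sigma_b^{-1}M_{n+1}\|^2=\cO(2^{-i}\log i)$, which
completes the proof of (\ref{RATE}).

\emph{Step 5: the logarithm law.} We sum (\ref{ENERGY}). By (\ref{CHOW}) and (\ref{LYAP}),
and since $\alpha\leq4$,
\[
\sum_{k\leq n}f_k\veps_{k+1}\veps_{k+1}^t=(\log\det S_n)\Gamma+\cO(1),\qquad
\sum_{k\leq n}f_k\|\pi_k\|^2\leq\sum_{k\leq n}V_kg_k^2=\cO(\log L_n).
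\]
Moreover, $\log\det S_n=\log\det\Lambda_n+\cO(\log L_n)$ by (\ref{INFO}). Hence
\[
\sum_{k\leq n}\pi_k\pi_k^t=(\log\det\Lambda_n)\Gamma
-\sum_{k\leq n}(1-f_k)(\pi_k\veps_{k+1}^t+\veps_{k+1}\pi_k^t)+\cO(\log L_n).
\]
By (\ref{CHOW}), each coordinate of $(\pi_k)$ has energy of exact order $L_n$. By
(\ref{STOUT}), the martingale term is then $\cO(\sqrt{L_n\log\log L_n})$, with or without
the factor $1-f_k$. In view of (\ref{LOOP}), this proves (\ref{LOG}) and the expansion of
$n(C_n-\Gamma_n)$. \qed

\section{Proofs of Theorems \ref{CLT}, \ref{TWO} and \ref{PRED}}

\emph{Proof of Theorem \ref{CLT}.} Let $\Sigma_{n-1}=\bar\Omega_n\bar\Omega_n^t$ be the
Cholesky factorization. By (\ref{EQUIV}), the bracket of $\bar\Omega_n^{-1}M_n$ tends to
$I_\delta\otimes\Gamma$. As $\max_{k<n}\|\bar\Omega_n^{-1}\Phi_k\|^2=\cO(1/L_n)$,
Lyapunov's condition of order $\alpha$ holds. The martingale CLT
\cite[Corollary 3.1]{HH} gives $\bar\Omega_n^{-1}M_n\law\cN(0,I_\delta\otimes\Gamma)$.
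Finally, $\bar\Omega_n^{-1}\Omega_n$ is the Cholesky factor of a matrix tending to
$I_\delta$, so it tends to $I_\delta$, and $\Omega_n^tE_n=\Omega_n^{-1}M_n$. \qed

\medskip
\emph{Proof of Theorem \ref{TWO}.} By Lemma \ref{IDEAL}, $\Sigma_n-n\Lambda=\cO(L_n)$ and
$\Pi\Sigma_n\Pi/L_n\to\Delta$. With (\ref{EQUIV}), this shows that
$\Theta_n^{-1}S_n\Theta_n^{-1}$ tends to $\Lambda+\Delta$. It also shows that its
off-diagonal blocks, relative to the range and the kernel of $\Lambda$, are
$\cO(L_n^{-c})$. The same holds with $S_{n-1}$ in place of $S_n$. As above,
$\Theta_n^{-1}M_n\law\cN(0,(\Lambda+\Delta)\otimes\Gamma)$, and (\ref{CLT2}) follows from
\[
\Theta_nE_n=(\Theta_n^{-1}S_{n-1}\Theta_n^{-1})^{-1}\Theta_n^{-1}M_n .
\]
Since $\|\Theta_n^{-1}M_n\|^2=\cO(\log L_n)$, this identity also gives
\begin{align*}
\sqrt{\log n}\;\Pi E_n&=(\Delta^++o(1))\,\Pi M_n/\sqrt{\log n}+o(1),\\
\sqrt n\,(I_\delta-\Pi)E_n&=(\Lambda^++o(1))(I_\delta-\Pi)M_n/\sqrt n+o(1).
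\end{align*}
If $w\neq0$ is in the kernel of $\Lambda$, then $a_k=w^t\Phi_k$ is bounded and
$s_n\sim(\log n)\,w^t\Delta w$. If $w\neq0$ is in its range, then $a_n^2=\cO(n^\gamma)$
and $s_n\sim n\,w^t\Lambda w$. In both cases, (\ref{STOUT}) applies to $w^tM_nu$. This
shows that the error terms above are negligible. The choices $w=\Delta^+v$ and
$w=\Lambda^+v$ give (\ref{LIL1}) and (\ref{LIL2}). \qed

\medskip
\emph{Proof of Theorem \ref{PRED}.} For such references, it is shown in
\cite[Appendix B]{BV}, using only $(\mathrm A_1)$, that $S_n/n$ tends to $\Lambda$. Under
(\ref{RANK}), $\Lambda$ is invertible by Lemma \ref{KEY}, and (\ref{BASIC}) gives
$\|E_n\|^2=\cO(L_n/n)$.

If (\ref{RANK}) fails, then $\Pi\neq0$. Take $\Phi_0=0$, $\Pi\wh\theta_0\neq\Pi\theta$
and the predictable reference $x_{n+1}=(\wh\theta_n-\theta)^t\Phi_n$. Then $\nu_n=0$, and
$\Phi_n=y_n$ stays in the range of $\Lambda$. By (\ref{LS}),
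$\Pi\wh\theta_n=\Pi\wh\theta_0$ for all $n$, so the estimator is not consistent. Yet
$\|x_{n+1}\|^2\leq V_ng_n=\cO(L_nn^{\gamma-1})$ tends to zero. \qed

\begin{thebibliography}{99}

\bibitem{AW} K. J. \AA str\"om and B. Wittenmark, On self tuning regulators,
\emph{Automatica} 9 (1973), 185--199.

\bibitem{B98} B. Bercu, Central limit theorem and law of iterated logarithm for least
squares algorithms in adaptive tracking, \emph{SIAM J. Control Optim.} 36 (1998), 910--928.

\bibitem{BV} B. Bercu and V. Vazquez, A new concept of strong controllability via the
Schur complement in adaptive tracking, arXiv:0801.2991 (2008).

\bibitem{BVPE} B. Bercu and V. Vazquez, On the usefulness of persistent excitation in ARX
adaptive tracking, arXiv:0903.2572 (2009).

\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, On an extremal problem for polynomials in
$n$ variables, \emph{Math. USSR Izv.} 7 (1973), 345--356.

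\bibitem{F} D. A. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3
(1975), 100--118.

\bibitem{G94} L. Guo, Further results on least squares based adaptive minimum variance
control, \emph{SIAM J. Control Optim.} 32 (1994), 187--212.

\bibitem{G95} L. Guo, Convergence and logarithm laws of self-tuning regulators,
\emph{Automatica} 31 (1995), 435--450.

\bibitem{GC} L. Guo and H. F. Chen, The \AA str\"om--Wittenmark self-tuning regulator
revisited and ELS-based adaptive trackers, \emph{IEEE Trans. Automat. Control} 36 (1991),
802--812.

\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application},
Academic Press, New York, 1980.

\bibitem{K} P. R. Kumar, Convergence of adaptive control schemes using least-squares
parameter estimates, \emph{IEEE Trans. Automat. Control} 35 (1990), 416--424.

\bibitem{LW} T. L. Lai and C. Z. Wei, Least squares estimates in stochastic regression
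models with applications to identification and control of dynamic systems,
\emph{Ann. Statist.} 10 (1982), 154--166.

\bibitem{Liu} Z. Liu, Control and identification in least-squares self-tuning regulation
with unknown input gain, arXiv:2609.11831 (2026).

\bibitem{MC} S. P. Meyn and P. E. Caines, The zero divisor problem of multivariable
stochastic adaptive control, \emph{Systems Control Lett.} 6 (1985), 235--238.

\bibitem{S} W. F. Stout, A martingale analogue of Kolmogorov's law of the iterated
logarithm, \emph{Z. Wahrsch. Verw. Gebiete} 15 (1970), 279--290.

\end{thebibliography}

\end{document}
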